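\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\mo}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\XX}{\mathbb{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

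\begin{document}

\title[Algebras with generalized standard stable tubes]{The structure of algebras with faithful generalized standard stable tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all artin algebras whose Auslander-Reiten quiver has a faithful family of pairwise orthogonal generalized standard stable tubes. They are exactly the subalgebras of products of concealed canonical algebras given by a pullback construction, which we call pinching. This solves an open problem stated by Malicki and Skowro\'nski, and identifies the algebras left undetermined in their structure theorem for generalized standard components. We also prove that an Auslander-Reiten quiver with one generalized standard stable tube has infinitely many.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{s1}

We fix a commutative local artin ring $K$ with residue field $k$. Algebras are artin $K$-algebras unless stated otherwise, and they need not be basic or indecomposable. For an algebra $A$ we write $\Mod A$ for the category of all right $A$-modules and $\mo A$ for that of the finitely generated ones. Further, $D$ is the standard duality, $\Gamma_A$ the Auslander-Reiten quiver, $\tau_A=D\Tr$ its translation, and $\rad^\infty_A$ the infinite radical of $\mo A$. A component of $\Gamma_A$ is \emph{generalized standard} if $\rad_A^\infty$ vanishes between any two of its modules. A family of components is \emph{faithful} if its annihilator in $A$ is zero. For brevity, a \emph{standard family} will mean a nonempty finite family of pairwise orthogonal generalized standard stable tubes.

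Generalized standard components were introduced by Skowro\'nski \cite{S1}. He showed that a regular one is either a stable tube or the connecting component of a tilted quotient algebra. Malicki and Skowro\'nski \cite[Theorem 1.2]{MS} described an arbitrary infinite generalized standard component, up to finitely many modules, by two kinds of quotient algebras. The acyclic modules come from tilted algebras. The cyclic modules come from generalized multicoil enlargements of algebras $B$ having a faithful family of pairwise orthogonal generalized standard stable tubes. Their theorem gives no description of the algebras $B$. Even for a single tube, this is stated as an open problem in \cite[Section 1]{MS}.

The answer is known under additional hypotheses. Lenzing and de la Pe\~na \cite{LP} proved that the algebras with a separating family of stable tubes are the concealed canonical algebras. Reiten and Skowro\'nski \cite{RS} obtained the same algebras from sincere stable tubes without external short paths. The general class is much larger. It contains the generalized canonical algebras of \cite{S2} and their concealed versions \cite{MS07}, and every finite-dimensional algebra is a quotient of one of its members \cite{S2}.

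We solve the problem with no additional hypothesis. Let $C=C_1\times\dots\times C_m$ be a product of concealed canonical $k$-algebras, and $\sT^C$ the union of separating families of stable tubes of the factors. Let $\sT$ be a finite subfamily of $\sT^C$ containing at least one tube of each factor. Take a homomorphism $\rho\colon C\to R$ of finite-dimensional $k$-algebras such that the right $C$-module $R$ lies in $\add(\sT^C\setminus\sT)$, and take a subalgebra $S$ of $R$. We allow $R=0$. We call
\[
A=\rho^{-1}(S)
\]
a \emph{pinching of $C$ away from $\sT$} if the following conditions hold:
\begin{enumerate}
\item[(P1)] $R=S+\rho(C)$.
\item[(P2)] $E\otimes_A(C/A)=0$ for each of the finitely many mouth modules $E$ of $\sT$.
\end{enumerate}

The following theorem is the main result of the paper.

\begin{thm}\label{t1}
The following statements hold.
\begin{enumerate}
\item[(i)] Let $A$ be a pinching of $C$ away from $\sT$. Then restriction to $A$ is fully faithful on $\add\sT$, and it maps $\sT$ onto a faithful standard family in $\Gamma_A$.
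\item[(ii)] Every algebra $A$ with a faithful standard family in $\Gamma_A$ arises, together with this family, as in {\rm(i)}. Moreover, $C$ can be chosen so that all tubes in $\sT^C\setminus\sT$ have rank one.
\end{enumerate}
In particular, $\Gamma_A$ has a faithful generalized standard stable tube if and only if $A$ is a pinching of a concealed canonical algebra.
\end{thm}

An infinite faithful family of components contains a finite faithful one, so infinite families lead to no further algebras. We obtain the following sharper form of the structure theorem of \cite{MS}. The new information is the description of the algebras $B_i$ and their tubes.

\begin{thm}\label{t2}
Let $A$ be a basic indecomposable algebra and $\sC$ an infinite generalized standard component of $\Gamma_A$. Then $A$ has quotient algebras $A^{(lt)}$, $A^{(rt)}$ and $A^{(c)}=A_1\times\dots\times A_p$ with the following properties.
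\begin{enumerate}
\item[(i)] $A^{(lt)}$ and $A^{(rt)}$ are products of tilted algebras, whose connecting components contain all but finitely many acyclic modules of $\sC$.
\item[(ii)] Each $A_i$ is a generalized multicoil enlargement of an algebra $B_i$, which is a pinching of a product of concealed canonical algebras away from a family $\sT_i$. The enlargement is performed on restrictions of tubes from $\sT_i$.
\item[(iii)] The resulting generalized multicoils contain all but finitely many cyclic modules of $\sC$.
\end{enumerate}
Every basic pinching of a concealed canonical algebra occurs as some $B_i$.
\end{thm}

Theorem \ref{t1} is deduced from a classification by orders. Let $z$ be an indeterminate and $O$ the localization of $k[z^{-1}]$ at $(z^{-1})$. Let $\Sigma\neq0$ be a finite-dimensional semisimple $k(z)$-algebra, $U$ a $k[z]$-order in $\Sigma$, and $V$ a hereditary $O$-order in $\Sigma$. We call $(\Sigma,U,V)$ a \emph{tubular triple} if
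\[
\Sigma=U+V\qquad\text{and}\qquad (V/\rad V)\otimes_{U\cap V}\Sigma=0 .
\]

\begin{thm}\label{t3}
The following statements hold.
\begin{enumerate}
\item[(i)] Let $(\Sigma,U,V)$ be a tubular triple. Then $A=U\cap V$ is a finite-dimensional $k$-algebra. Restriction to $A$ is an equivalence from the category of finite length $V$-modules onto $\add\sT$, for a faithful standard family $\sT$ in $\Gamma_A$.
\item[(ii)] Every algebra $A$ with a faithful standard family $\sT$ arises in this way. The ring $\Sigma$ and its subrings $U$, $V$ are determined by $(A,\sT)$ up to isomorphism.
\end{enumerate}
\end{thm}

The next result concerns tubes which need not be faithful.

\begin{thm}\label{t4}
Let $A$ be an algebra and $\sT$ a generalized standard stable tube of $\Gamma_A$. Then $\sT$ belongs to an infinite family of pairwise orthogonal generalized standard stable tubes of $\Gamma_A$, whose other members have rank one and the same annihilator as $\sT$.
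\end{thm}

Over an algebraically closed field, Mousavand and Paquette \cite[Theorem C, Corollary D]{MP} obtained infinitely many bricks of the same dimension in this situation. They obtained infinitely many orthogonal tubes of rank one when $A$ is tame.

Over such a field our classification can be written in matrices. For $a,b\geq1$ and $n=a+b$, let $H_{a,b}\subseteq M_n(k[y])$ be the algebra of the block matrices
\[
h(y)=\begin{bmatrix}\alpha&\beta+\gamma y\\0&\delta\end{bmatrix},
\qquad \alpha\in M_a(k),\quad \delta\in M_b(k),\quad \beta,\gamma\in M_{a\times b}(k).
\]
It is Morita equivalent to the Kronecker algebra. Put $h(\infty)=\left[\begin{smallmatrix}\alpha&\gamma\\0&\delta\end{smallmatrix}\right]$. For $\lambda\in k\cup\{\infty\}$, let $E_\lambda$ be the module $k^n$ on which $h$ acts by $h(\lambda)$.

\begin{thm}\label{t5}
Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$. The following statements are equivalent:
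\begin{enumerate}
\item[(i)] $\Gamma_A$ has a faithful generalized standard stable tube.
\item[(ii)] $A\cong U\cap H_{a,b}$ for some $a,b\geq1$ and some $k$-subalgebra $U$ of $M_n(k[y])$ such that $U+H_{a,b}=M_n(k[y])$ and $\Hom_{U\cap H_{a,b}}(E_\infty,E_0)=0$.
\end{enumerate}
In this case all but finitely many $E_\lambda$ are the mouth modules of pairwise orthogonal faithful generalized standard stable tubes of rank one.
\end{thm}

Several ideas in the proofs have earlier sources. The ring $U$ is a universal localization, constructed as in \cite{GL}. Crawley-Boevey \cite{CB} showed that such localizations of tame hereditary algebras lead to hereditary orders. Polishchuk \cite{P} used the finiteness theorem for algebras of linear growth to pass from spherical objects to orders over curves. Tilting on hereditary curves is the method of \cite{LP}; see \cite{BD} for tilting on singular ones. In our setting neither separation nor finite global dimension is available, and the curve has to be built from the tubes alone.

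Section \ref{s2} collects facts on stable tubes and studies orders on the projective line. Theorem \ref{t3} is proved in Section \ref{s3}, and Theorems \ref{t1} and \ref{t2} in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the proofs of Theorems \ref{t4} and \ref{t5}, followed by two examples. For background we refer to \cite{ASS, ARS, Re}.

\section{Preliminary results}\label{s2}

We begin with known facts on stable tubes.
\begin{enumerate}
\item[(T1)] A stable tube is generalized standard if and only if its mouth modules are pairwise orthogonal bricks \cite[Corollary 5.3]{S1}, \cite[Proposition 2.5]{MS}.
\item[(T2)] For a standard family $\sT$, the category $\add\sT$ is closed under kernels, cokernels and extensions in $\mo A$. Its simple objects are the mouth modules. Its indecomposable objects are uniserial and determined by socle and length. Read from the socle $E$, their composition factors are $E,\tau_A^{-1}E,\tau_A^{-2}E,\dots$
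\item[(T3)] A nonsplit exact sequence $0\to\tau_AY\to Z\to Y\to0$ with $Y$ indecomposable is almost split if every noninvertible endomorphism of $Y$ factors through $Z\to Y$ \cite[Proposition V.2.2]{ARS}.
\end{enumerate}
Here (T2) is Ringel's simplification \cite{Ri} applied to the mouth modules. Indeed, by (T1) and the Auslander-Reiten formula, $\Ext^1_A(E,E')$ vanishes for mouth modules unless $E'=\tau_AE$, and then it has dimension one on either side.

Let $\sT$ be a standard family, and let $\sL$ be the category of $A$-modules that are directed unions of submodules from $\add\sT$. It is closed under kernels and cokernels in $\Mod A$, and it is a locally finite Grothendieck category whose finite length objects form $\add\sT$. By (T2), the injective envelope in $\sL$ of a mouth module is uniserial of infinite length. These envelopes are the \emph{Pr\"ufer modules}. The proper subobjects of a Pr\"ufer module lie in $\add\sT$, and its nonzero quotient objects are Pr\"ufer modules. Hence every nonzero homomorphism between Pr\"ufer modules is surjective.

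Assume that $\sT$ is also faithful. Then $A$ is a submodule, and $DA$ a quotient module, of a module in $\add\sT$. The maps involved lie in $\rad_A^\infty$, since $\sT$ contains no projective or injective modules. As $\rad^\infty_A$ vanishes on $\add\sT$, we get $\Hom_A(X,A)=0=\Hom_A(DA,X)$ for all $X\in\add\sT$. So every such $X$ has a projective resolution $0\to P_1\to P_0\to X\to0$, and the Nakayama functor turns it into an injective resolution of $\tau_AX$. For all $M\in\Mod A$ this gives
\begin{equation}\label{ar}
\Hom_A(M,\tau_AX)\cong D\Ext^1_A(X,M),\qquad \Ext^1_A(M,\tau_AX)\cong D\Hom_A(X,M).
\end{equation}
Let $\sT^\perp$ be the category of all $M\in\Mod A$ with $\Hom_A(X,M)=0=\Ext^1_A(X,M)$ for $X\in\add\sT$. By \eqref{ar},
\begin{equation}\label{perp}
\Hom_A(M,X)=0=\Ext^1_A(M,X)\qquad\text{for } M\in\sT^\perp,\ X\in\add\sT .
\end{equation}

We now turn to orders. Let $\XX$ be the projective line over $k$, with function field $k(z)$. An \emph{order} on $\XX$ is a coherent torsion-free sheaf $\Lambda$ of $\cO_\XX$-algebras whose generic fibre $\Sigma$ is semisimple. To give $\Lambda$ is to give a $k[z]$-order $U=\Lambda(\XX\setminus\{\infty\})$ and an $O$-order $V=\Lambda_\infty$ in $\Sigma$. We have
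\[
H^0(\Lambda)=U\cap V,\qquad H^1(\Lambda)=\Sigma/(U+V).
\]
All $\Lambda$-modules below are coherent right modules. We identify a torsion module with its space of global sections. For a closed point $x$ with residue field $k(x)$, we write $\Lambda|_x=\Lambda\otimes k(x)$ for the fibre. The indecomposable ring factors $\Lambda_p$ of the completed stalk at $x$ are indexed by the \emph{points $p$ of $\Lambda$ over $x$}. We call $p$ \emph{regular} if $\Lambda_p$ is hereditary. We use the following standard facts on orders over Dedekind domains (see \cite[Sections 10, 39, 40]{Re}).
\begin{enumerate}
\item[(O1)] If $p$ is regular, then $\Lambda_p$ is an order in a simple algebra, and its finite length modules form a uniserial category. The Auslander-Reiten quiver of this category is a stable tube $\sT_p$, with the simple modules on the mouth and with translation $D\Ext^1_{\Lambda_p}(-,\Lambda_p)$. It has rank one exactly when $\Lambda_p$ is maximal.
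\item[(O2)] $\Lambda$ lies in a maximal order. The latter is hereditary and agrees with $\Lambda$ outside finitely many closed points.
\end{enumerate}
No separability is needed here, since the normalization of $\XX$ in the centre of $\Sigma$ is finite over $\XX$.

In the next three propositions, $\Lambda$ is an order with $H^1(\Lambda)=0$, and $A=H^0(\Lambda)$. We assume that
\begin{equation}\label{nd}
\Lambda|_x\otimes_A\Sigma=0\quad\text{for some closed point } x .
\end{equation}

\begin{prop}\label{p1}
For every torsion $\Lambda$-module $Y$, the multiplication map $Y\otimes_A\Lambda\to Y$ is an isomorphism. Hence restriction to $A$ is fully faithful on torsion modules.
\end{prop}

\begin{proof}
Choose a presentation $A^m\to A^n\to Y\to0$. Let $N$ be the kernel of the induced epimorphism $\Lambda^n\to Y$, and let $N_0\subseteq N$ be the image of $\Lambda^m$. The multiplication map is surjective with kernel $G_Y=N/N_0$. We have $H^0(N_0)=H^0(N)$. Also $H^1(N_0)=0$, because $N_0$ is a quotient of $\Lambda^m$. Thus $H^0(G_Y)=0$, and so $G_Y$ is torsion-free, that is, a vector bundle on $\XX$.

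The generic fibre of $G_Y$ is $Y\otimes_A\Sigma$. Its fibre at a point $x'$ outside the support of $Y$ is $Y\otimes_A\Lambda|_{x'}$. So each of these spaces vanishes if and only if $G_Y=0$. In particular, for $x\neq x'$ the vanishing of $\Lambda|_x\otimes_A\Lambda|_{x'}$ does not depend on $x'$. By the same argument for left modules, it does not depend on $x$. Therefore \eqref{nd} holds for every closed point.

Every torsion module $Y$ is filtered by quotients of the modules $\Lambda|_x$. Hence $Y\otimes_A\Sigma=0$ and $G_Y=0$. The last assertion follows by adjunction.
\end{proof}

\begin{prop}\label{p2}
Let $p$ be a regular point and $Y\in\add\sT_p$. The following statements hold.
\begin{enumerate}
\item[(i)] There is an exact sequence $0\to N\to\Lambda^n\to Y\to0$ with $N\in\add\Lambda$, whose global sections form a projective resolution of $Y$ in $\mo A$.
\item[(ii)] $\tau_AY\cong D\Ext^1_{\Lambda_p}(Y,\Lambda_p)$.
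\item[(iii)] $\sT_p$ restricts to a generalized standard stable tube of $\Gamma_A$, which is faithful if $\Sigma$ is simple. Distinct regular points give orthogonal tubes.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We keep the notation of the previous proof. Since $N=N_0$, there is an exact sequence
\[
0\to N'\to\Lambda^m\to N\to0 .
\]
It is exact on global sections, so $H^1(N')=0$. The map $(N')^n=\sHom_\Lambda(\Lambda^n,N')\to\sHom_\Lambda(N,N')$ has torsion cokernel, and therefore $H^1(\sHom_\Lambda(N,N'))=0$. As $p$ is regular, $N$ is locally projective over $\Lambda$. So $\sHom_\Lambda(N,-)$ is exact, and the identity of $N$ lifts to $\Lambda^m$. Thus $N\in\add\Lambda$, which proves (i).

(ii) By (i), $\Tr Y$ is the cokernel of $\Hom_\Lambda(\Lambda^n,\Lambda)\to\Hom_\Lambda(N,\Lambda)$. Take global sections in
\[
0\to\sHom_\Lambda(\Lambda^n,\Lambda)\to\sHom_\Lambda(N,\Lambda)\to\mathcal{E}xt^1_\Lambda(Y,\Lambda)\to0 .
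\]
Since $H^1(\Lambda)=0$, we obtain $\Tr Y\cong\Ext^1_{\Lambda_p}(Y,\Lambda_p)$.

(iii) By (ii), (O1), (T3) and Proposition \ref{p1}, the almost split sequences of $\sT_p$ remain almost split in $\mo A$. So $\sT_p$ is a component of $\Gamma_A$. It is generalized standard by (T1), and orthogonality follows from Proposition \ref{p1}. The annihilator of $\sT_p$ is the kernel of $A\to\Lambda_p$. If $\Sigma$ is simple, then $\Sigma$ embeds in the quotient ring of $\Lambda_p$, and this kernel is zero.
\end{proof}

Recall that a sincere family $\sT^A$ of pairwise orthogonal generalized standard stable tubes is \emph{separating} if the other components split into classes $\cP$ and $\cQ$ such that
\[
\Hom_A(\cQ,\cP)=\Hom_A(\cQ,\sT^A)=\Hom_A(\sT^A,\cP)=0
\]
and every map from $\cP$ to $\cQ$ factors through $\add\sT^A$. By \cite{LP}, an indecomposable algebra has such a family if and only if it is (Morita equivalent to) a concealed canonical algebra, and then every tube of the family is faithful.

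\begin{prop}\label{p3}
Assume that $\Lambda$ is hereditary. Then $A$ is a product of concealed canonical algebras, one for each simple factor of $\Sigma$, and the tubes $\sT_p$ form their separating families.
\end{prop}

\begin{proof}
A hereditary order contains the central idempotents of $\Sigma$, so we may assume that $\Sigma$ is simple. Then $A$ has a faithful tube and is indecomposable. The category $\coh\Lambda$ is hereditary, with finite-dimensional Hom and Ext spaces. Each of its indecomposable objects is torsion or locally projective.

We have $\Ext^1_\Lambda(\Lambda,\Lambda)=H^1(\Lambda)=0$. Suppose that $H^0(F)=0=H^1(F)$. Then $F$ is torsion-free, and Proposition \ref{p2}(i) gives $\Ext^1_\Lambda(Y,F)=0$ for all torsion modules $Y$. So the inclusion $F\subseteq F(1)$ splits, which forces $F=0$. Thus $\Lambda$ is a tilting object. By the tilting theorem for hereditary categories \cite{HRS, L}, $R\Hom(\Lambda,-)$ is an equivalence $D^b(\coh\Lambda)\to D^b(\mo A)$.

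The indecomposable $A$-modules therefore fall into three classes. They correspond to the torsion modules, to the locally projective $F$ with $H^1(F)=0$, and to the shifts $F'[1]$ of the locally projective $F'$ with $H^0(F')=0$. Call the last two classes $\cP$ and $\cQ$. The required Hom spaces clearly vanish.

A map $F\to F'[1]$ is an element of $\Ext^1_\Lambda(F,F')$. For large $n$ we have
\[
\Ext^1_\Lambda(F,F'(n))=H^1(\sHom_\Lambda(F,F')(n))=0,
\]
so the map factors through the torsion module $F'(n)/F'$. In particular it is not irreducible. Hence $\cP$ and $\cQ$ are unions of components, and the tubes $\sT_p$ form a separating family.
\end{proof}

Finally, we need the theorem of Small, Stafford and Warfield \cite{SSW}: \emph{a finitely generated semiprime algebra of Gelfand-Kirillov dimension one over a field is a finitely generated module over its centre.}

\section{Proof of Theorem \ref{t3}}\label{s3}

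A tubular triple defines an order $\Lambda$ on $\XX$ with $H^1(\Lambda)=0$. It satisfies \eqref{nd} at $\infty$, since $\Lambda|_\infty$ is filtered by simple $V$-modules. All points over $\infty$ are regular, and the finite length $V$-modules have zero annihilator in $V$. So (i) follows from Propositions \ref{p1} and \ref{p2}.

We prove (ii) in several steps. Let $\sT$ be a faithful standard family in $\Gamma_A$. The maximal ideal of $K$ acts on each Pr\"ufer module by nilpotent endomorphisms, which must be zero. As $\sT$ is faithful, $A$ is a finite-dimensional $k$-algebra.

\medskip
(1) \emph{The ring $U$.} We define modules $A=U_0\subseteq U_1\subseteq\cdots$ by universal extensions. That is, $U_{j+1}/U_j$ is a finite direct sum of mouth modules, and the connecting map
\[
\Hom_A(E,U_{j+1}/U_j)\to\Ext^1_A(E,U_j)
\]
is bijective for every mouth module $E$. By induction $\Hom_A(E,U_j)=0$, and the map $\Ext^1_A(E,U_j)\to\Ext^1_A(E,U_{j+1})$ is zero. Hence $U=\bigcup_jU_j$ lies in $\sT^\perp$.

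For $M\in\sT^\perp$, every map $U_j\to M$ extends uniquely to $U_{j+1}$. So $\Hom_A(U,M)\cong\Hom_A(A,M)=M$. This makes $U\cong\End_A(U)$ a $k$-algebra containing $A$. It also makes every $M\in\sT^\perp$ a $U$-module, in such a way that all $A$-linear maps between these modules are $U$-linear.

Let $\sigma\colon P_1\to P_0$ be a projective resolution of the direct sum of the mouth modules. A module $M$ lies in $\sT^\perp$ exactly when $\Hom_A(\sigma,M)$ is bijective. Taking $M=U$, we see that $\sigma\otimes_AU$ is invertible. Consequently
\begin{equation}\label{loc}
\Mod U=\sT^\perp,\qquad X\otimes_AU=0\quad\text{for } X\in\add\sT .
\end{equation}

The algebra $U$ is finitely generated. Indeed, let $U_*$ be the subalgebra generated by $A$ and the entries of a matrix representing $(\sigma\otimes_AU)^{-1}$. Then $\sigma\otimes_AU_*$ is invertible, so $U_*\in\sT^\perp$. Hence $\Hom_A(X,U/U_*)=0$ for $X\in\add\sT$. But $U/U_*$ is a quotient of $U/A\in\sL$, and therefore $U=U_*$.

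\medskip
(2) \emph{The module $\Pi$.} Put $\Pi=U/A$ and $\Pi_j=U_j/A$. Since $U\in\sT^\perp$, we have $\Hom_A(E,U/U_j)\cong\Ext^1_A(E,U_j)$ for every mouth module $E$. So $(\Pi_j)$ is the socle series of $\Pi$ in $\sL$. Modules $X$ in $\add\sT$ have projective dimension at most one, whence $\Ext^1_A(X,\Pi)=0$. Thus $\Pi$ is injective in $\sL$, and it is a finite direct sum of Pr\"ufer modules. Every Pr\"ufer module occurs, because $\Ext_A^1(E,A)\neq0$ by \eqref{ar}. In particular, $U$ is infinite-dimensional and $\dim_kU_j$ grows linearly in $j$.

\medskip
(3) \emph{The ring $Q$.} Let $W=\End_A(\Pi)$, and let $Q$ be the endomorphism ring of $\Pi$ in the Serre quotient $\sL/\add\sT$. There are no nonzero maps from $\Pi$ to $\add\sT$. Hence $Q$ is the increasing union of the spaces
\[
Q_j=\Hom_A(\Pi,\Pi/\Pi_j),\qquad j\geq0,
\]
with $Q_0=W$. Homomorphisms respect socle series, so $Q_iQ_j\subseteq Q_{i+j}$. Moreover,
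\begin{equation}\label{kill}
wQ_j\subseteq W\qquad\text{if } w\in W\text{ and } w(\Pi_j)=0 .
\end{equation}
Call a subset of $Q$ \emph{bounded} if it lies in some $Q_j$. Sums and products of two bounded sets are bounded, and so are finite-dimensional subspaces.

Pr\"ufer modules are simple objects of the quotient category, so $Q$ is a semisimple ring. Fix a decomposition of $\Pi$ into Pr\"ufer modules. Below, $e\in W$ denotes the projection onto one of the summands $P$. Then $eQe$ is a division ring containing $eWe=\End_A(P)$.

The ring $eQe$ is unbounded. To see this, choose $\pi\in eWe$ nonzero and not injective; it exists because $P$ is isomorphic to a proper quotient of itself. Given $j$, some power $\pi^m$ kills $\Pi_j$. If the element $\pi^{-m-1}$ of $eQe$ lay in $Q_j$, then \eqref{kill} would give $\pi^{-1}\in eWe$, which is false.

\medskip
(4) \emph{$U$ is a subalgebra of $Q$, and}
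\begin{equation}\label{sum}
Q=U+W,\qquad U\cap W=A .
\end{equation}
Left multiplication by $u\in U_j$ induces a map $U/A\to U/U_j$, that is, an element $\ell(u)\in Q_j$. Since $\ell(u)$ respects socle series, $U_jU_i\subseteq U_{i+j}$. It follows that $\ell\colon U\to Q$ is an algebra homomorphism with $\ell(A)\subseteq W$. Write $\bar v$ for the class in $\Pi$ of $v\in U$.

Let $f\in Q_j$. By \eqref{perp} we have $\Ext^1_A(U,\Pi_j)=0$, so the map $v\mapsto f(\bar v)$ lifts to a map $g\colon U\to\Pi$. Then $g(1)=\bar u$ for some $u\in U_j$. The map $v\mapsto g(v)-\overline{uv}$ vanishes on $A$, and so defines an element $w\in W$. We get $f=\ell(u)+w$.

Suppose next that $u\in U_j$ and $\ell(u)=w\in W$. The map $v\mapsto\overline{uv}-w(\bar v)$ sends $U$ into $\Pi_j$, so it is zero by \eqref{perp}. Taking $v=1$ gives $u\in A$. If moreover $w=0$, then $uU\subseteq A$. In that case the $U$-module $uU$ embeds in a module from $\add\sT$, because $\sT$ is faithful. So $u=0$ by \eqref{loc} and \eqref{perp}. Thus $\ell$ is injective, and we identify $U$ with its image. This proves \eqref{sum}, and also $U\cap Q_j=U_j$.

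\medskip
(5) \emph{If $a,b\in Q$ and $aUb$ is bounded, then $aQb=0$.} By \eqref{sum}, $aQb=aUb+aWb$ is bounded. Suppose that it is nonzero. Then $a$ and $b$ have nonzero components in a common simple factor of $Q$, and this factor contains one of the primitive idempotents $e$. So $e=a'aa''=b'bb''$ for suitable $a',a'',b',b''\in Q$. Then $eQe\subseteq a'(aQb)b''$ is bounded, contrary to (3).

\medskip
(6) \emph{The element $z$ and the algebra $\Sigma$.} If $aUa=0$, then $aQa=0$ by (5), and so $a=0$. Hence $U$ is semiprime. It has Gelfand-Kirillov dimension one by (1), (2) and the inclusions $U_jU_i\subseteq U_{i+j}$. By \cite{SSW}, $U$ is a finitely generated module over its centre. The centre is a finitely generated algebra by the Artin-Tate lemma, and it has dimension one. Noether normalization now gives a central element $z\in U$, transcendental over $k$, such that $U$ is a finitely generated $k[z]$-module.

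We claim that $z$ is central in $Q$. Let $q\in Q$ and $c=zq-qz$. For $u\in U$, write $qu=u'+w$ with $u'\in U$ and $w\in W$. Then $cu=zw-wz$. So $cU\subseteq zW+Wz$ is bounded, and $c=0$ by (5).

Let $0\neq f\in k[z]$. Its annihilator in $Q$ is $\varepsilon Q$ for a central idempotent $\varepsilon$. The space $\varepsilon U$ is a finitely generated $k[z]/(f)$-module, hence bounded. So $\varepsilon=0$ by (5), and $f$ is a unit of $Q$. Therefore $\Sigma=k(z)U$ is a subalgebra of $Q$. It is semiprime and finite-dimensional over $k(z)$, hence semisimple, and $U$ is a $k[z]$-order in it.

\medskip
(7) \emph{The element $t=z^{-1}$ lies in $W$. It is surjective on $\Pi$ and kills $\Pi_1$.} Fix $e$ and $P$ as in (3). The element $ez$ is represented by a map $P\to P/X$, where $X\in\add\sT$. Enlarging $X$, we may assume that $P/X\cong P$. Then $ez=\pi^{-1}g$ for nonzero $\pi,g\in eWe$. As $z$ is central, also $ez=g\pi^{-1}$.

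The maps $\pi$ and $g$ are surjective, and their kernels are comparable. If $\ker\pi\subseteq\ker g$, then $ez\in eWe$. In that case $eU\subseteq\sum_iWu_i$ for generators $u_i$ of $U$ over $k[z]$, so $eU$ is bounded, contrary to (5). Hence $\ker g\subsetneq\ker\pi$. So $et=\pi g^{-1}$ is a nonzero endomorphism of $P$ with nonzero kernel. Summing over all $e$ proves the claim.

\medskip
(8) \emph{The order $V$.} Put $V=\Sigma\cap W$. By (7), $t^n$ kills $\Pi_n$. So $O\subseteq V$, and $V$ spans $\Sigma$ over $k(z)$ by \eqref{kill}. From \eqref{sum} we get $\Sigma=U+V$, $U\cap V=A$, and
\begin{equation}\label{layers}
(U\cap z^nV)/A\cong z^nV/V\cong z^nW/W\qquad(n\geq0).
\end{equation}
The number $d=\dim_kV/tV$ is finite, since $U\cap zV$ lies in some $U_j$. The spaces in \eqref{layers} have dimension $nd$.

Let $u_1,\dots,u_s$ be a $k[z]$-basis of $U$, and choose $r$ such that it lies in $z^rV$. The elements $z^iu_j$ with $0\leq i\leq n$ are $k$-independent and lie in $U\cap z^{n+r}V$. So $s(n+1)\leq\dim_kA+(n+r)d$ for all $n$, and hence $s\leq d$.

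Choose $v_1,\dots,v_s\in V$ that are $k$-independent modulo $tV$. They are independent over $k(z)$, so they form a basis of $\Sigma$. Every element of $V$ has all its coordinates in $O$, for otherwise clearing denominators would give a relation modulo $tV$. Thus $V$ is an $O$-order in $\Sigma$.

The ideal $t^nW$ consists of the endomorphisms that kill $\ker t^n$, and these kernels exhaust $\Pi$. So $W$ is $t$-adically complete. By \eqref{layers}, it is the completion of $V$. As $\Pi$ is injective in $\sL$ with essential socle $\Pi_1$, we have $\rad W\cong\Hom_A(\Pi/\Pi_1,\Pi)$. This left $W$-module is projective, because $\Pi/\Pi_1\in\add\Pi$ by (2). Therefore $W$ is hereditary, and so is $V$.

\medskip
(9) \emph{The triple $(\Sigma,U,V)$ is tubular and yields $\sT$.} We have $\Sigma/V\cong\Pi$ as right $A$-modules. The finite-dimensional submodule $z^nV/V$ is the kernel of an $A$-linear endomorphism of $\Sigma/V$, namely multiplication by $t^n$. So it lies in $\add\sT$. By \eqref{loc}, $(V/tV)\otimes_A\Sigma=0$, and the triple is tubular.

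Let $\sT'$ be the standard family given by (i). Each tube of $\sT'$ contains a direct summand of $V/tV\in\add\sT$, so $\sT'\subseteq\sT$. Conversely, each mouth module of $\sT$ embeds in $\Pi$, and hence in some $z^nV/V\in\add\sT'$. The tubes of $\sT$ are orthogonal, so $\sT=\sT'$.

\medskip
(10) \emph{Uniqueness.} Let $(\Sigma,U,V)$ be any tubular triple yielding $(A,\sT)$. The resolutions in Proposition \ref{p2}(i) become isomorphisms over $U$, so $U\in\sT^\perp$. Also $U/A\cong\Sigma/V$ has a filtration with factors $z^{n+1}V/z^nV\in\add\sT$. As in (1), $A\to U$ is therefore the universal map from $A$ to $\sT^\perp$. This determines the ring $U$, and $\Sigma$ is its classical quotient ring.

Finally, $V$ is the kernel of an $A$-linear map $\Sigma\to U/A$ that extends the projection $U\to U/A$. Such an extension is unique. Indeed, $\Sigma/U$ is a union of finite-dimensional $U$-modules, and these have no nonzero maps to $U/A$ by \eqref{perp}. \qed

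\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s4}

We first prove Theorem \ref{t1}(ii). Let $(\Sigma,U,V)$ be the tubular triple of the given algebra $A$ and its family. Choose a maximal $k[z]$-order $U'\supseteq U$, and put $C=U'\cap V$. Since $A\subseteq C$, the triple $(\Sigma,U',V)$ is again tubular, and its order on $\XX$ is hereditary. By Proposition \ref{p3}, $C$ is a product of concealed canonical algebras. Let $\sT\subseteq\sT^C$ be the family of tubes over $\infty$. It meets every factor of $C$ and restricts to the given family. All other tubes of $\sT^C$ have rank one by (O1).

Choose $0\neq f\in k[z]$ with $fU'\subseteq U$. Put
\[
R=U'/fU',\qquad S=U/fU',
\]
and let $\rho\colon C\to R$ be the natural map. The module $R$ is torsion and supported away from $\infty$, so $R\in\add(\sT^C\setminus\sT)$. Clearly $\rho^{-1}(S)=U\cap C=A$. From $\Sigma=U+V$ we get $U'=U+C$, which gives (P1). It also shows that the left $A$-module $C/A\cong U'/U$ is a left $U$-module. So (P2) follows from \eqref{loc}.

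We now prove Theorem \ref{t1}(i). The family $\sT$ is a faithful standard family in $\Gamma_C$. Let $(\Sigma,U',V)$ be its tubular triple, as constructed in Section \ref{s3}. The $C$-module $R$ is orthogonal to $\sT$, so $R\in\sT^\perp=\Mod U'$ by \eqref{ar} and \eqref{loc}. Left multiplications on $R$ are $C$-linear, hence $U'$-linear. Therefore $u\mapsto1\cdot u$ is an algebra homomorphism $\rho'\colon U'\to R$ extending $\rho$.

Put $U=(\rho')^{-1}(S)$. As $R$ is finite-dimensional, $\rho'(f)=0$ for some nonconstant $f\in k[z]$. Then $fU'\subseteq U$, so $U$ is a $k[f]$-order in $\Sigma$. The only pole of $f$ is $\infty$, so $O$ is finite over the local ring of $k(f)$ at infinity. Thus $V$ is a hereditary order over that ring. We show that $(\Sigma,U,V)$ is a tubular triple, with $f$ in the role of $z$.

We have $U\cap V=U\cap C=A$. By (P1), $U'=U+C$, and hence $\Sigma=U'+V=U+V$. Let $E$ be a simple $V$-module, that is, a mouth module of $\sT$. By (P2), the map $E\to E\otimes_AC$ is surjective. The multiplication $E\otimes_AC\to E$ is a left inverse to it, and is therefore an isomorphism of $C$-modules. So
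\[
E\otimes_A\Sigma\cong E\otimes_C\Sigma=0 .
\]
The triple is tubular, and (i) follows from Theorem \ref{t3}(i). The last assertion of Theorem \ref{t1} is the case of one factor, where each tube of $\sT$ is faithful over $C$ and hence over $A$. \qed

\medskip
We deduce Theorem \ref{t2}. By \cite[Theorem 1.2]{MS}, there are quotient algebras satisfying (i) and (iii), where each $A_i$ is a generalized multicoil enlargement of an algebra $B_i$. This enlargement uses finitely many tubes of a faithful family of pairwise orthogonal generalized standard stable tubes in $\Gamma_{B_i}$. As $B_i$ is artinian, the tubes used lie in a finite faithful subfamily. Theorem \ref{t1}(ii), applied to this subfamily, gives (ii).

For the last assertion, let $A$ be a basic pinching of a concealed canonical algebra, and let $\sC$ be one of the faithful tubes given by Theorem \ref{t1}(i). Then $A^{(c)}=B_1=A$. \qed

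\section{Proof of Theorem \ref{t4}}\label{s5}

Let $B$ be the quotient of $A$ by the annihilator of $\sT$. Then $\sT$ is a faithful generalized standard stable tube of $\Gamma_B$, on which $\tau_A$ and $\tau_B$ agree. Let $\Lambda$ be the order given by Theorem \ref{t3}. It has only one point over $\infty$, so $\Sigma$ is simple by (O1). By (O2), $\Lambda$ is maximal at all but finitely many closed points. By Proposition \ref{p2}, the tubes over these points are pairwise orthogonal faithful generalized standard stable tubes of rank one in $\Gamma_B$. It remains to show that all but finitely many of them are components of $\Gamma_A$; they are then generalized standard by (T1).

Write $|Y|$ for the length of $Y$ over $K$. A minimal projective presentation $P_1\to P_0\to Y\to0$ in $\mo A$ gives an exact sequence
\[
0\to\tau_AY\to P_1\otimes_ADA\to P_0\otimes_ADA\to Y\otimes_ADA\to0 .
\]
Counting the summands of $P_0$ and $P_1$, we obtain
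\begin{equation}\label{len}
|\tau_AY|=|Y\otimes_ADA|+\sum_Lc_L\bigl(|\Tor^A_1(Y,L)|-|Y\otimes_AL|\bigr).
\end{equation}
Here $L$ runs through the simple left $A$-modules, and the $c_L>0$ are independent of $Y$.

Let $M_2\to M_1\to M_0$ be the beginning of a projective resolution of a finitely generated left $A$-module $M$. Then $\Lambda\otimes_AM_\bullet$ is a complex of vector bundles on $\XX$, with differentials $d_2$ and $d_1$. Its fibre at $x$ is $\Lambda|_x\otimes_AM_\bullet$. Up to additive constants independent of $x$, we have
\[
\dim_{k(x)}\Lambda|_x\otimes_AM=-\rk d_1(x),
\]
\[
\dim_{k(x)}\Tor^A_1(\Lambda|_x,M)-\dim_{k(x)}\Lambda|_x\otimes_AM=-\rk d_2(x).
\]
These ranks are maximal for all but finitely many $x$. By \eqref{len}, the function
\[
\varphi(x)=|\tau_A(\Lambda|_x)|\,/\,[k(x):k]
\]
therefore takes its minimal value at all but finitely many $x$.

If $\Lambda$ is hereditary at $x$, then Proposition \ref{p2}(ii) gives $\tau_B(\Lambda|_x)\cong D(\Lambda|_x)$. This module has length $[k(x):k]\rk\Lambda$. Since $\Lambda|_\infty\in\add\sT$, we get $\varphi(\infty)=\rk\Lambda$. So $|\tau_A(\Lambda|_x)|\leq|\tau_B(\Lambda|_x)|$ for all but finitely many $x$. On the other hand, $\tau_BY$ embeds in $\tau_AY$ for every $B$-module $Y$ \cite[Lemma VIII.5.2]{ASS}. Hence all but finitely many of our tubes contain a module $Y$ with $\tau_AY\cong\tau_BY\cong Y$, namely a summand of some $\Lambda|_x$.

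For such a module $Y$, the almost split sequence $0\to Y\to Z\to Y\to0$ of $\mo B$ is almost split in $\mo A$, by (T3). The module $Z$ has no projective summand. So $\tau_AZ$ is a direct summand of the middle term of the almost split sequence ending in $\tau_AY\cong Y$, that is, of $Z$. Thus $|\tau_AZ|\leq|Z|=|\tau_BZ|$, and $\tau_A$ agrees with $\tau_B$ on the neighbours of $Y$. By induction this holds on the whole tube, which is therefore a component of $\Gamma_A$. \qed

\section{Proof of Theorem \ref{t5}}\label{s6}

Let $k$ be algebraically closed. Put $\Omega=M_n(k[y])$ and $H=H_{a,b}$. Let
\[
V_{a,b}=\Delta\, M_n\bigl(k[y^{-1}]_{(y^{-1})}\bigr)\,\Delta^{-1},\qquad \Delta=\operatorname{diag}(yI_a,I_b).
\]
The pair $(\Omega,V_{a,b})$ describes the order $\sEnd(\cO(1)^a\oplus\cO^b)$ on the projective line with coordinate $y$. We have $\Omega\cap V_{a,b}=H$ and $\Omega+V_{a,b}=M_n(k(y))$. The unique simple $V_{a,b}$-module restricts to $E_\infty$.

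Assume (ii), and let $A=U\cap H$. The subalgebra $U$ has finite codimension in $\Omega$. The kernel of the left action of $U$ on $\Omega/U$ is a right ideal of $\Omega$ of finite codimension. So $f\Omega\subseteq U$ for some nonconstant $f\in k[y]$. As in Section \ref{s4}, we use $f$ as the coordinate $z$. Then $U$ and $V=V_{a,b}$ are orders in $\Sigma=M_n(k(y))$, with $U\cap V=A$ and $U+V=\Sigma$.

The finitely generated $\Omega$-module $E_\infty\otimes_A\Omega$ has no nonzero map to $E_0$, since $\Hom_A(E_\infty,E_0)=0$. It is therefore torsion, and $E_\infty\otimes_A\Sigma=0$. Thus the triple is tubular. Proposition \ref{p2} gives (i). It also gives the last assertion of the theorem, for $\lambda=\infty$ and for all $\lambda\in k$ with $f(\lambda)\neq0$.

Conversely, assume (i). By Theorem \ref{t4}, we may suppose that the tube has rank one. Let $(\Sigma,U,V)$ be its tubular triple. Then $\Sigma$ is simple and $V$ is maximal. Choose $U'\supseteq U$ maximal and put $C=U'\cap V$, as in Section \ref{s4}. The centre of $\Sigma$ is the function field of a smooth projective curve $\XX'$, which has a single point $\infty'$ over $\infty$. By Tsen's theorem, the maximal order $(U',V)$ is the direct image of $\sEnd(F)$ for a vector bundle $F$ on $\XX'$.

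We have $H^1(\sEnd(F))=0$, and the trace $\sEnd(F)\to\cO_{\XX'}$ is an epimorphism of sheaves. So $H^1(\cO_{\XX'})=0$, and $\XX'$ is a projective line. Choose a coordinate $y$ with its pole at $\infty'$. By Grothendieck's splitting theorem and the vanishing of $H^1(\sEnd(F))$, a twist of $F$ is isomorphic to $\cO(1)^a\oplus\cO^b$. Here $a,b\geq1$, because $C$ has stable tubes and so is not simple.

Thus $U'=\Omega$, $V=V_{a,b}$ and $C=H$. We saw in Section \ref{s4} that $U'=U+C$ and $A=U\cap C$. Finally, $E_0$ is a $U$-module, so $\Hom_A(E_\infty,E_0)=0$ by \eqref{loc}. \qed

\medskip
We close with two examples, over an algebraically closed field $k$.

\begin{ex}
Let $C$ be the path algebra of the Euclidean quiver formed by the paths $1\xrightarrow{\alpha}2\xrightarrow{\beta}4$ and $1\xrightarrow{\gamma}3\xrightarrow{\delta}4$. The simple modules at $2$ and $3$ lie in the two tubes of rank two. Let $\rho\colon C\to R=k\times k$ be the action on these two modules, and let $S$ be the diagonal. Then $A=\rho^{-1}(S)$ is obtained by identifying the vertices $2$ and $3$. It is the algebra
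\[
\bullet\rightrightarrows\bullet\rightrightarrows\bullet,\qquad \alpha\delta=0=\gamma\beta,
\]
which also arises from the nodal cubic in \cite{BD}.

Condition (P1) is clear. The left $A$-module $C/A$ is simple and belongs to the middle vertex. The mouth module of any tube of rank one in $\Gamma_C$ has, as an $A$-module, a simple top at the vertex $1$. So (P2) holds, and all these tubes restrict to faithful generalized standard stable tubes of $\Gamma_A$. The uniserial module given by the path $\alpha\beta$ has projective and injective dimension two. Hence $A$ is not quasitilted, and in particular not concealed canonical.
\end{ex}

\begin{ex}
Let $C=H_{1,1}$, let $\rho\colon C\to R=M_2(k)$ be the evaluation at $y=0$, and let $S$ be the algebra of lower triangular matrices. Then $R\cong E_0\oplus E_0$ as a $C$-module, and (P1) holds. But $\rho^{-1}(S)$ is the path algebra of $\bullet\to\bullet$, which is representation-finite. So (P2) cannot be omitted from Theorem \ref{t1}. Taking for $U$ the preimage of $S$ in $M_2(k[y])$, we see that the Hom condition cannot be omitted from Theorem \ref{t5}.
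\end{ex}

\end{document}
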